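\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Integrable rulings and symplectic fillings]{Integrable rulings and symplectic fillings of quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B07, 53D35}
\keywords{Milnor fiber, quotient surface singularity, ruling, symplectic filling}

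\begin{abstract}
We give a short proof of the theorem of Park--Park--Shin--Urz\'ua that, up to diffeomorphism, the minimal symplectic fillings of a quotient surface singularity are its Milnor fibers, and that they correspond bijectively to the components of its versal deformation space modulo symmetry. The main point is that a configuration of pseudoholomorphic spheres which meets the fiber of a ruling at most three times is holomorphic for an integrable complex structure. No list of fillings or of $P$-resolutions is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We reprove the correspondence between Milnor fibers and minimal symplectic fillings of a quotient surface singularity, established by Park--Park--Shin--Urz\'ua (PPSU) in \cite{PPSU}. Their proof starts from a classification of the fillings. Here we put a complex structure directly on an arbitrary filling, without knowing which filling it is.

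\subsection{The correspondence}

Let $X=\CC^2/G$, where $G\subset U(2)$ is a nontrivial finite group acting freely on $S^3$. The link $L=S^3/G$ carries the contact structure $\xi$ of complex tangencies. A \emph{minimal symplectic filling} is a connected strong symplectic filling of $(L,\xi)$ containing no symplectic $(-1)$-sphere. Each irreducible component of the reduced miniversal base $\Def(X)$ contains smoothings, and so has a \emph{Milnor fiber}. This is a Stein filling, hence a minimal symplectic filling. Diffeomorphisms and homeomorphisms of $4$-manifolds are always assumed to preserve orientation.

\begin{maintheorem}[Theorem~\ref{thm:realization}]
Every minimal symplectic filling of $(L,\xi)$ is diffeomorphic to a Milnor fiber of $(X,0)$.
\end{maintheorem}

\begin{maintheorem}[Theorem~\ref{thm:classification}]
If two components of $\Def(X)$ have homeomorphic Milnor fibers, then an automorphism of $(X,0)$ carries one to the other.
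\end{maintheorem}

Hence passing to the Milnor fiber is a bijection
\[
\frac{\{\text{components of }\Def(X)\}}{\Aut(X,0)}
\longrightarrow
\frac{\{\text{minimal symplectic fillings}\}}{\text{diffeomorphism}},
\]
and homeomorphic minimal fillings are diffeomorphic. Koll\'ar--Shepherd-Barron~\cite{KSB} index the components by $P$-resolutions; in those terms, $\Aut(X,0)$ identifies the mutually symmetric $P$-resolutions that appear as exceptions in \cite{PPSU}.

\subsection{Earlier work}

The fillings were classified by McDuff~\cite{McDuff} for $\frac1n(1,1)$, by Ohta--Ono~\cite{OO05} for rational double points, by Lisca~\cite{Lisca} for cyclic $G$, and by Bhupal--Ono~\cite{BO} for non-cyclic $G$. N\'emethi--Popescu-Pampu~\cite{NPP} identified Lisca's fillings with the Milnor fibers. In the non-cyclic case, PPSU~\cite{PPSU} show that the compactifying divisor supports an ample divisor in each type of model of Bhupal--Ono, and apply a construction of Pinkham~\cite{P78}. They separate the components by an algorithm of $3$-fold flips that translates $P$-resolutions into entries of the lists of fillings. We neither need nor rederive that algorithm. More recently, Choi--Park~\cite{CP} realized fillings as Milnor fibers for star-shaped graphs with a sufficiently negative central curve, using symplectic line arrangements and $P$-resolutions.

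The closest general result to our main step is due to Li--Ning~\cite{LN}: a connected symplectic divisor $D$ with $[\omega]\cdot(K+D)<0$ is deformation equivalent to a K\"ahler pair. Their proof reduces the pair by blow-downs, using a cone theorem for almost complex $4$-manifolds, and analyzes the resulting configurations. We do not use their theorem or any of the results on fillings above.

\subsection{From fillings to Milnor fibers}

Following \cite{OO05,Lisca,BO}, we close up a filling to a manifold $Z$ by attaching a neighborhood of the compactifying divisor $D$. With four exceptions, $D$ itself contains a fiber $F$ of a ruling, and $F\cdot D\le3$. A sphere with at most three marked points has no moduli. So, away from finitely many special fibers, $(Z,D)$ is locally a holomorphic product over the base. These local complex structures can be added up by a partition of unity on the base, because for them integrability is a \emph{linear} condition (Proposition~\ref{prop:integrable}). A curve disjoint from $D$ would lie in a fiber, and minimality excludes this. Thus $Z-D$ is affine, and we finish with Pinkham's construction as PPSU do.

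The exceptions are $E_6$, $E_7$, $E_8$ and one triple point. For them we complete a fiber by one $(-1)$-curve, found by an argument modeled on Ohta--Ono~\cite{OO05}.

Several ingredients of the integrability argument have precedents. Sikorav~\cite{Sikorav} makes an almost complex structure integrable near a curve. Siebert--Tian~\cite{ST} work with fibered almost complex structures on sphere bundles. The rigidity of three points underlies Orevkov's construction of algebraic trigonal curves~\cite{Orevkov}.

\subsection{From Milnor fibers to components}

As in \cite{Lisca,PPSU}, we extend a homeomorphism of Milnor fibers to their compactifications. The induced isometry of homology matches the reducible fibers of the two rulings. It follows that the two compactifications are deformation equivalent.

\subsection*{Organization}

Section~\ref{sec:cap} recalls the compactifying divisor and Pinkham's construction. Section~\ref{sec:rulings} contains the integrability result. Main Theorems~1 and~2 are proved in Sections~\ref{sec:fillings} and~\ref{sec:classification}, respectively.

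We use freely the basic theory of $J$-curves in dimension four: positivity of intersections, adjunction, Gromov compactness, and generic and automatic transversality; see Wendl~\cite{Wendl}. Curves are compact, and $K$ denotes the canonical class.

\section{Compactifying divisors and smoothings}\label{sec:cap}

\subsection{The compactifying divisor}

The minimal resolution graph of $X$ is star-shaped, with central weight $-b\le-2$ and $n$ arms given by the Hirzebruch--Jung expansions of fractions $\alpha_i/\beta_i$. If $G$ is cyclic, we take an end curve as the center, so $n\le1$. Otherwise $n=3$, and $(\alpha_1,\alpha_2,\alpha_3)$ is $(2,2,m)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. By Pinkham~\cite{P77}, $X=\Spec A$ with
\[
A=\bigoplus_{k\ge0}H^0(\PP^1,\lfloor k\Delta\rfloor),\qquad
\Delta=(b-n)p_0+\sum_{i=1}^n\frac{\alpha_i-\beta_i}{\alpha_i}\,p_i ,
\]
and the rationality of the singularity means that
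\begin{equation}\label{eq:rational}
H^1(\PP^1,\lfloor k\Delta\rfloor)=0\quad\text{for all }k\ge0 .
\end{equation}
Since $n\le3$, the position of the distinct points $p_i$ is irrelevant.

Resolving $\Proj A[t]$ minimally at infinity gives a projective surface $\widehat X=X\cup D$. The \emph{compactifying divisor} $D$ is a star-shaped tree of smooth rational curves. Its center $D_0$ has square $b-n$, and its arms are given by $\alpha_i/(\alpha_i-\beta_i)$. Let $C_i$ be the first curve of the $i$-th arm.

If $b>n$, we blow up $b-n$ times on $D_0$, at a node of the boundary whenever there is one, so that $D_0^2=0$. We keep the names $\widehat X$ and $D$ for the new surface and its whole boundary. The group $\CC^*$ acts on $\widehat X$, and there is an effective ample divisor $H$ with support $D$.

\begin{lemma}\label{lem:fiber}
One of the following holds.
\begin{enumerate}
\item Every neighborhood of $D$ contains a smooth rational curve $F$ with $F^2=0$, homologous to a divisor supported on $D$. The components of $D$ having positive intersection with $F$ are disjoint. They are one section, or three sections, or a bisection and at most one section. In particular $F\cdot D\le3$.
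\item $D_0^2=-1$, the first two arms of $D$ are $[2]$ and $[3]$, and the third is $[3]$, $[4]$, $[5]$ or $[3,2]$.
\end{enumerate}
\end{lemma}

Here a section or bisection is a curve with intersection number $1$ or $2$ with $F$.

\begin{proof}
If $b\ge n$, take $F=D_0$. Otherwise $b=2$, $n=3$, $D_0^2=-1$, and the first arm is $[2]$. Suppose that $C_j^2=-2$ for $j=2$ or $3$. The chain $C_1,D_0,C_j$ blows down to a smooth rational curve of square zero, which moves. This gives $F\sim C_1+2D_0+C_j$. The first curve of the remaining arm is a bisection, and the curve following $C_j$, if any, is a section. If there is no such $j$, the possible values of $\alpha_2$ and $\alpha_3$ leave only (2).
\end{proof}

In case (2) we call $X$ \emph{exceptional}. It is then $E_6$, $E_7$, $E_8$, or the rational triple point whose resolution has central weight $-2$ and arms $[2]$, $[2,2]$, $[2,3]$. Rational double and triple points are Cohen--Macaulay of codimension at most two, so $\Def(X)$ is smooth for them \cite{Schaps}.

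\subsection{Pinkham's construction}

\begin{definition}
A \emph{model} is a smooth projective surface $Z$ with $H^1(Z,\OO_Z)=0$, together with a normal crossing divisor of smooth rational curves whose weighted dual graph is identified with that of $D$. We denote this divisor again by $D$. The model is \emph{affine} if every curve in $Z$ meets $D$.
\end{definition}

On an affine model $H$ is ample, by Nakai's criterion. We write $\nu(D)$ for an open regular (plumbed) neighborhood of $D$. Up to isotopy it depends only on the underlying smooth configuration. The next two propositions belong to Pinkham's theory of deformations of negative weight \cite{P78}; compare \cite[Theorem~8.1]{SSW}.

\begin{proposition}\label{prop:pinkham}
A model $(Z,D)$ determines a one-parameter deformation $\{X_t\}$ of $X$ such that, for small $t\neq0$, $Z-\nu(D)$ is a resolution of the part of $X_t$ in a Milnor ball. If the model is affine, this deformation is a smoothing with Milnor fiber $Z-\nu(D)$.
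\end{proposition}

\begin{proof}
Contract all components of $D$ except $D_0$, obtaining $(\bar Z,\bar D)$. Near the image of the $i$-th arm this pair is the quotient of $(\CC^2,\text{an axis})$ by a cyclic group of order $\alpha_i$, and $\bar D|_{\bar D}=\Delta$. So there are exact sequences
\[
0\to\OO_{\bar Z}((k-1)\bar D)\to\OO_{\bar Z}(k\bar D)\to\OO_{\PP^1}(\lfloor k\Delta\rfloor)\to0 .
\]
By \eqref{eq:rational} and induction, $H^1(\bar Z,k\bar D)=0$ for all $k\ge0$. Let $R=\bigoplus_{k\ge0}H^0(\bar Z,k\bar D)$, and let $t\in R_1$ define $\bar D$. Then $R/tR\cong A$. Hence the domain $R$ is finitely generated, and $t\colon\Spec R\to\CC$ is a flat deformation of $X$ with $X_1=\Spec\OO(Z-D)$.

For sufficiently divisible $k$, the system $|k\bar D|$ has no base points on $\bar D$, because restriction to $\bar D$ is surjective, and so it has none at all. Thus $Z-D\to X_1$ is proper and birational, and contracts exactly the curves disjoint from $D$. Finally, the $\CC^*$-action identifies the part of $X_t$ in a weighted Milnor ball with the part of $X_1$ in a very large weighted ball. Its preimage in $Z$ is the complement of a regular neighborhood of $D$.
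\end{proof}

By openness of versality, a point of $\Def(X)$ with smooth fiber is a smooth point. So a smoothing lies on just one component. An affine model therefore determines a component, up to the choice of an isomorphism $R/tR\cong A$, hence up to $\Aut(X,0)$.

Let $V\subset\widehat X$ be the complement of an open round ball $\{|z|<r\}/G$. We call $V$ the \emph{cap}. It is a closed regular neighborhood of $D$, with boundary $L$.

\begin{proposition}\label{prop:components}
\leavevmode
\begin{enumerate}
\item Every component of $\Def(X)$ comes from an affine model $(Z,D)$. If $M$ is its Milnor fiber, with the natural identification $\partial M=L$, then $(Z,D)$ is diffeomorphic to $(M\cup_LV,D)$.
\item The members of a connected holomorphic family of affine models determine the same component up to $\Aut(X,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The grading of $A$ comes from positive weights on the coordinates $x,y$ of $\CC^2$. By Schlessinger~\cite{Schlessinger}, $T^1_X$ embeds in $H^1(\CC^2-0,T_{\CC^2})$. The generators $x^{-i}y^{-j}\partial_x$ and $x^{-i}y^{-j}\partial_y$ ($i,j\ge1$) of this space have negative weight. So the whole miniversal deformation has negative weight. The closure of a general $\CC^*$-orbit in the given component yields a graded smoothing $t\colon\Spec R\to\CC$ with $\deg t=1$ and $R/tR=A$.

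The fiberwise compactification of such a deformation is locally trivial at infinity \cite[Theorem~2.9]{P78}. Resolving and blowing up there gives a deformation of $(\widehat X,D)$, differentiably trivial along $(V,D)$. Its general fiber $(Z,D)$ has $H^1(\OO_Z)=0$ by semicontinuity, so it is an affine model. Since $R$ is normal and $t$ cuts out $\bar D$ on $\bar Z=\Proj R$, the construction of Proposition~\ref{prop:pinkham} recovers $R$.

(2) It suffices to treat a small disk $T$. The dimensions of the spaces $R_k$ are constant, so the rings $R$ form a flat family over $T$. The family of quotients $R/tR$ is trivial, since $n\le3$. We obtain a deformation of $X$ over $\CC\times T$ which is trivial over $0\times T$. It is induced by a map germ to $\Def(X)$ sending $0\times T$ to $0$. The source is irreducible, so the image lies in one component.
\end{proof}

\section{Integrability of rulings}\label{sec:rulings}

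In this section $(Z,\omega)$ is a closed connected symplectic $4$-manifold and $J$ is any tame almost complex structure. A \emph{configuration} is a finite union of embedded $J$-spheres whose only singularities are transverse double points.

\subsection{Pseudoholomorphic rulings}

Let $F$ be an embedded $J$-sphere with $F^2=0$. A \emph{$J$-fiber} is the image of a stable $J$-curve of genus zero in the class $F$. The following is well known; we include a proof because $J$ is not generic.

\begin{lemma}\label{lem:ruling}
The $J$-fibers partition $Z$. Only finitely many are reducible, and these are configurations of spheres of negative square. The others are the fibers of a smooth $S^2$-bundle over a surface.
\end{lemma}

\begin{proof}
By McDuff~\cite{McDuff} (see \cite[Theorem~D]{Wendl}), $F$ is a fiber of a symplectic Lefschetz fibration whose singular fibers are pairs of $(-1)$-spheres, in classes $e_i$ and $F-e_i$. So $F$ and the $e_i$ form a basis of $F^\perp\subset H_2(Z;\ZZ)$. Let $\Gamma\in F^\perp$ have positive area. After exchanging some $e_i$ with $F-e_i$, we have $\Gamma=mF-\sum a_ie_i$ with all $a_i\ge0$. Then $m\ge1$, and
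\[
\Gamma^2+K\cdot\Gamma=-2m-\sum a_i(a_i-1)\le-2 .
\]
By adjunction, every connected reduced $J$-curve in $F^\perp$ is a configuration whose dual graph is a tree.

By positivity of intersections, the components of a $J$-fiber lie in $F^\perp$, and two $J$-fibers are equal or disjoint. A component of a reducible fiber has smaller area than $F$. It is therefore not a multiple of $F$, and has negative square. By Gromov compactness such components lie in finitely many classes, and each of these classes contains only one irreducible curve.

By automatic transversality, the deformations of an irreducible fiber fill a neighborhood of it as a product. So the union of the irreducible fibers is open. By compactness it is also closed in the complement of the reducible fibers, which is connected.
\end{proof}

\subsection{Integrable complex structures}

From now on $D\subset Z$ is a configuration near which $J$ is integrable.

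\begin{lemma}[cf.~Sikorav~\cite{Sikorav}]\label{lem:local}
For every configuration $\Phi$ there is a tame $J_1$, equal to $J$ near $D$ and integrable near $\Phi$, for which $\Phi$ is holomorphic.
\end{lemma}

\begin{proof}
If $J'$ is $C^0$-close to $J$, we can interpolate between them by $S(-S^2)^{-1/2}$, where $S=(1-\rho)J+\rho J'$ and $\rho$ is a cutoff function. The result is tame and preserves every plane preserved by both $J$ and $J'$.

Let $T$ be the finite set where a component $E\not\subset D$ of $\Phi$ meets another component of $D\cup\Phi$. Near each point of $T$ choose complex coordinates in which the branches of $\Phi$ are axes. At points of $D$ take them $J$-holomorphic. At the other points take them smooth, with complex linear differential at the point, and interpolate so that they become holomorphic nearby.

The normal bundle of $E$ is a complex line bundle, trivialized near $T$ by these coordinates. Extend the resulting $\bar\partial$-operator over $E$ by a partition of unity. This makes the bundle holomorphic, since $E$ is a curve. Choose a tubular neighborhood map that is given by the coordinates near $T$ and has complex linear differential along $E$. It transports the complex structure of the bundle to an integrable structure near $E$, equal to $J$ along $E$ and near $T$. On a thin neighborhood of $D\cup\Phi$ these structures fit together with $J$ near $D$, and they are close to $J$. Interpolate once more.
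\end{proof}

\begin{proposition}\label{prop:integrable}
Suppose that $F$ is an embedded $J$-sphere with $F^2=0$ and $F\cdot D\le3$. Then $Z$ has an integrable complex structure $I$, homotopic to $J$, for which the oriented surfaces $D$ and $F$ are holomorphic. Every irreducible $I$-curve $\Gamma$ with $\Gamma\cdot F=0$ and $\Gamma^2<0$ is a $J$-curve.
\end{proposition}

\begin{proof}
Put $k=F\cdot D$.

\medskip
\textit{Step 1: The special fibers.}
Let $\Phi$ be the union of $F$, the reducible fibers, the fibers contained in $D$, and the fibers through nodes of $D$. Put $Z^\circ=Z-\Phi$ and $D^\circ=D-\Phi$. Then $Z^\circ$ is an $S^2$-bundle over a noncompact surface of finite type. The projection of $D^\circ$ to this surface is proper of degree $k$ and has finite fibers. Its local degrees are the local intersection numbers of $D$ with the fibers. They are positive, and equal $1$ exactly at transverse points. So the projection is topologically a branched covering between surfaces of finite type. The number of tangencies, counted with multiplicity, is therefore finite, and by Riemann--Hurwitz it is
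\begin{equation}\label{eq:RH}
\tfrac k2\,\chi(Z^\circ)-\chi(D^\circ).
\end{equation}
Add the tangent fibers to $\Phi$, and shrink $Z^\circ$ and $D^\circ$ accordingly. Now \eqref{eq:RH} is zero.

\medskip
\textit{Step 2: Integrability near the special fibers.}
Take $J_1$ from Lemma~\ref{lem:local}. The fibers in $\Phi$ are $J_1$-fibers, so all other $J_1$-fibers lie in $Z^\circ$. The bundle structure of Step~1 shows that $H_2(Z^\circ)$ is generated by the class of a fiber. Thus $Z^\circ$ contains no curve of negative square. By Lemma~\ref{lem:ruling}, the $J_1$-fibers form an $S^2$-bundle $\pi\colon Z^\circ\to B$. Formula \eqref{eq:RH} applies to this bundle too, so all its fibers are transverse to $D$.

Outside a compact subset of $B$, the fibers lie in the region where $J_1$ is integrable. There they form a holomorphic family, by Kodaira's theorem on deformations of submanifolds. Hence we can choose a complex structure on the oriented surface $B$, and an open set $B_0\subset B$ with compact complement, such that over $B_0$ the structure $I_0:=J_1$ is integrable and $\pi$ is holomorphic.

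\medskip
\textit{Step 3: Patching.}
Cover $B-B_0$ by finitely many relatively compact coordinate disks $B_\alpha$, $\alpha\ge1$. Over $B_\alpha$ the surface $D$ consists of $k\le3$ disjoint sections. Complete them to three disjoint smooth sections. Sending these to $0,1,\infty$ gives a smooth trivialization
\[
\pi^{-1}(B_\alpha)\cong B_\alpha\times\PP^1
\]
which is $J_1$-holomorphic on each fiber and makes the sheets of $D$ constant. Let $I_\alpha$ be the product complex structure. For a partition of unity $\{\rho_\alpha\}$ subordinate to $\{B_\alpha\}_{\alpha\ge0}$, set
\[
I=\sum_{\alpha\ge0}(\rho_\alpha\circ\pi)\,I_\alpha .
\]

Let $(u,z)$ be base and fiber coordinates in one of the trivializations. The almost complex structures that agree with $J_1$ on the fibers and make $\pi$ holomorphic are exactly those given by
\[
\partial_{\bar z}\mapsto-i\partial_{\bar z},\qquad
\partial_{\bar u}\mapsto-i\partial_{\bar u}-2iv\,\partial_z
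\]
for a smooth function $v(u,z)$. The $(0,1)$-vectors are spanned by $\partial_{\bar z}$ and $\partial_{\bar u}+v\partial_z$, whose bracket is $v_{\bar z}\partial_z$. By the Newlander--Nirenberg theorem, such a structure is integrable if and only if $v_{\bar z}=0$.

Each $I_\alpha$ is integrable, so it corresponds to a function $v_\alpha$ holomorphic in $z$. Then $I$ corresponds to $\sum\rho_\alpha(u)v_\alpha$, which is also holomorphic in $z$. So $I$ is an integrable complex structure. It preserves $TD$, with its orientation, because each $I_\alpha$ does. It equals $J_1$ near $\Phi$, and so extends to $Z$.

The structures $I$ and $J_1$ agree near $\Phi$ and on the tangent planes of the fibers, and they induce the same orientation. Hence they are homotopic, and $J_1$ is homotopic to $J$ because both are tame. All $J_1$-fibers are $I$-holomorphic, so a curve $\Gamma$ as in the statement is a component of a reducible one. It therefore lies in $\Phi$, and is a $J$-curve.
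\end{proof}

\section{Realizing fillings as Milnor fibers}\label{sec:fillings}

\subsection{Compactifying a filling}

\begin{lemma}\label{lem:glue}
Let $W$ be a minimal symplectic filling. There is a closed symplectic manifold $(Z,\omega)$ containing the cap $V$, with $Z-\nu(D)\cong W$, and a compatible $J$ equal to the given complex structure on $V$, such that
\begin{equation}\label{eq:J}
\parbox{0.8\textwidth}{every irreducible $J$-curve of negative square is either a component of $D$ or an embedded $(-1)$-sphere that meets $D$.}
\end{equation}
\end{lemma}

\begin{proof}
Embed $\widehat X$ by a multiple of $H$. On $X$ the Fubini--Study form has a potential $\varphi=\log(1+\sum|f_j|^2)$, and we may assume $f_j(0)=0$. On the unit ball replace $\varphi$ by a regularized maximum of $\varphi$ and $\epsilon(1+|z|^2)$, with $\epsilon$ small. We get a K\"ahler form on $\widehat X-0$ that is flat near $0$. Choose the radius $r$ of the cap inside the flat region.

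The flat punctured ball is the negative end of the symplectization of $(L,\xi)$. After scaling the form on $W$, we may therefore replace the inside of a star-shaped hypersurface in $\{|z|<r\}$ by $W$. This defines $(Z,\omega)$.

Foliate the shell between $\partial W$ and $\partial V$ by star-shaped hypersurfaces, and choose $J$ to preserve their contact planes. Together with the round spheres in $V-D$, they foliate the exterior of $W$ in $Z-D$ by strictly pseudoconvex hypersurfaces. This property survives a small perturbation of $J$ on $Z-V$. So we may assume that every simple curve meeting $Z-V$ is regular.

Let $\Gamma\not\subset D$ be an irreducible curve of genus $g$ with $\Gamma^2<0$. It does not lie in $V$, since otherwise it would move under $\CC^*$. So it is regular, and $-K\cdot\Gamma\ge1-g$. Adjunction gives $\Gamma^2\ge g-1+2\delta$, where $\delta\geq 0$ counts its singularities. Hence $\Gamma$ is an embedded $(-1)$-sphere. If it missed $D$, the maximum principle would confine it to $W$, contrary to minimality.
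\end{proof}

\subsection{The four exceptional singularities}

Only this subsection uses Seiberg--Witten theory, through two standard facts. A class is \emph{effective} if it is a possibly empty sum of classes of $J$-curves.
\begin{enumerate}
\item[(a)] A closed symplectic $4$-manifold with $K\cdot[\omega]<0$ is rational or ruled (Liu~\cite{Liu}, Ohta--Ono~\cite{OO96}).
\item[(b)] On a rational symplectic $4$-manifold with any compatible $J$, if $e^2\ge K\cdot e$, then $e$ or $K-e$ is effective (Taubes~\cite{Taubes} and the wall-crossing formula \cite{LL}).
\end{enumerate}

\begin{lemma}\label{lem:exceptional}
Let $X$ be exceptional, and let $(Z,J)$ be as in Lemma~\ref{lem:glue}.
\begin{enumerate}
\item No class $e$ with $e^2=K\cdot e=-1$ is orthogonal to all components of $D$.
\item There is a chain of $J$-spheres which blows down to a sphere of square zero, whose class $F$ satisfies $F\cdot D=2$.
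\end{enumerate}
\end{lemma}

\begin{proof}
We have $D_0^2=-1$, $C_1^2=-2$, $C_2^2=-3$ and $C_3^2=-a$ with $3\le a\le5$. For the triple point, $a=3$ and a $(-2)$-curve $C_4$ follows $C_3$. Put
\[
P=6D_0+3C_1+2C_2+C_3,\qquad Q=2D_0+C_1+C_2+C_3 .
\]
The class $P$ is that of the cuspidal curve of \cite{OO05,BO}. It is orthogonal to $D_0,C_1,C_2$, and $P\cdot C_3=P^2=-K\cdot P=6-a>0$. In particular $P$ is nonnegative on all curves.

Adding a multiple of $P$ to $H$, we may assume $K\cdot H<0$. Let $\varphi$ be a potential for this $H$ as above. For a large constant $c$, a regularized maximum of $\varphi$ and $c$ is the potential of a semipositive $(1,1)$-form supported in $V$ and dual to a positive multiple of $H$. Adding a large multiple of this form to $\omega$ keeps $J$ compatible and makes $K\cdot[\omega]<0$. By (a), $Z$ is rational or ruled. It is rational, because the class $P$ of positive square is a sum of spheres.

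(1) By the Hodge index theorem and \eqref{eq:J}, every $J$-curve meets $D$, so $H$ is positive on every $J$-curve. For $e$ as in (1) we would have $H\cdot e=0$ and $H\cdot(K-e)<0$, contradicting (b).

(2) The class $N=K+Q$ is orthogonal to $D_0,C_1,C_2,C_3$. So $N^2-K\cdot N=N\cdot Q=0$. As $-Q$ is not effective, $N$ is effective by (b). Since $P\cdot N=0$, we can write $N=N'+N''$, where $N'$ is supported on $D_0\cup C_1\cup C_2$ and $N''$ is disjoint from the support of $P$. Then $(N')^2=N'\cdot N=0$, so $N'=0$ by the Hodge index theorem. The components of $N''$ have negative square. By \eqref{eq:J}, they are $(-1)$-spheres meeting $C_4$.

\medskip
\textit{Case 1: The triple point.}
Here $N\cdot C_4=1$, so $N$ is a single $(-1)$-sphere. The chain $C_1,D_0,C_3,C_4,N$ has squares $-2,-1,-3,-2,-1$, and $F=C_1+2D_0+C_3+C_4+N$ is as required.

\medskip
\textit{Case 2: $E_6$, $E_7$, $E_8$.}
There is no $C_4$, so $K=-Q$. Thus $b_2(Z)=10-K^2=7+a$. Blowing down $D_0,C_1,C_2$ in turn gives a rational symplectic manifold other than $\PP^2$, which contains a symplectic sphere of square zero. Hence there is a class $F'$ orthogonal to $D_0,C_1,C_2$ with $(F')^2=0$ and $F'\cdot C_3=-K\cdot F'=2$.

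The class $e=F'-(C_1+2D_0+C_2)$ satisfies
\[
e^2=K\cdot e=-1,\qquad e\cdot C_2=1,\qquad e\cdot D_0=e\cdot C_1=e\cdot C_3=0 .
\]
As $P\cdot(K-e)<0$, it is effective. Some component $\Gamma$ of it has $e\cdot\Gamma<0$. Then $\Gamma^2<0$ and $\Gamma\not\subset D$, so $\Gamma$ is a $(-1)$-sphere. Since $Q\cdot\Gamma=1$, it meets $D$ just once, on some $C_j$. The inequality $P\cdot\Gamma\le P\cdot e=2$ excludes $j=1$.

If $j=3$, then $F'\cdot\Gamma=e\cdot\Gamma<0$. So $(F'-\Gamma)^2\ge1$, while $P\cdot(F'-\Gamma)=1$. The Hodge index theorem forces $F'-\Gamma=P$. Intersecting with $\Gamma$ gives $F'\cdot\Gamma=0$, a contradiction.

So $j=2$. The chain $C_1,D_0,C_2,\Gamma$ has squares $-2,-1,-3,-1$, and $F=C_1+2D_0+C_2+\Gamma$ is as required.
\end{proof}

\subsection{Constructing the smoothing}

\begin{theorem}\label{thm:realization}
Every minimal symplectic filling $W$ is diffeomorphic to a Milnor fiber of $(X,0)$.
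\end{theorem}

\begin{proof}
Take $(Z,J)$ from Lemma~\ref{lem:glue}. Note that any complex structure $I$ provided by Proposition~\ref{prop:integrable} makes $(Z,D)$ a model. Indeed, $(Z,I)$ is projective because $H^2>0$, and it is ruled by $F$. The base of the ruling is rational, because $H\cdot F>0$ and so a component of $D$ dominates it.

\medskip
\textit{Case 1: $X$ is not exceptional.}
Apply Proposition~\ref{prop:integrable} to the sphere $F$ of Lemma~\ref{lem:fiber}. Suppose that an irreducible $I$-curve $\Gamma$ misses $D$. Then $\Gamma\cdot F=0$, and $\Gamma^2<0$ because $\Gamma\cdot H=0$. So $\Gamma$ is a $J$-curve, contradicting \eqref{eq:J}. Thus the model is affine, and $W\cong Z-\nu(D)$ is a Milnor fiber by Proposition~\ref{prop:pinkham}.

\medskip
\textit{Case 2: $X$ is exceptional.}
Use Lemma~\ref{lem:local} to make $J$ integrable near the chain of Lemma~\ref{lem:exceptional}(2). Then the class $F$ contains an embedded holomorphic sphere, and Proposition~\ref{prop:integrable} gives a model. By Lemma~\ref{lem:exceptional}(1) it has no $(-1)$-curve disjoint from $D$. By Proposition~\ref{prop:pinkham}, $W$ is the minimal resolution of a nearby fiber in a deformation of $X$.

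By Artin~\cite{Artin}, the miniversal base of a rational singularity has a component over which the family admits, after finite base change, a simultaneous minimal resolution. Here $\Def(X)$ is irreducible. So, by Ehresmann's theorem, the minimal resolutions of all nearby fibers are diffeomorphic. A Milnor fiber is one of them.
\end{proof}

\section{Distinguishing the components}\label{sec:classification}

Until Theorem~\ref{thm:classification} we assume that $X$ is not exceptional. On any model, the class $F$ of Lemma~\ref{lem:fiber} then defines a ruling $\pi\colon Z\to\PP^1$. Curves in fibers are called \emph{vertical}, and the others \emph{horizontal}.

\subsection{General models}

Let $\Sigma$ be the union of $D$ and all reducible fibers. Call an affine model \emph{general} if $\Sigma$ has normal crossings and its components outside $D$ are $(-1)$-curves.

\begin{lemma}\label{lem:general}
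Every affine model has a small deformation that is general.
\end{lemma}

\begin{proof}
Let $\mathcal T_D\supset\mathcal T_\Sigma$ be the sheaves of vector fields tangent to $D$ and to $\Sigma$. On a general fiber both restrict to an extension of $\OO$ by $\OO(2-F\cdot D)$, which has no $H^1$ since $F\cdot D\le3$. So their sheaves $R^1\pi_*$ have finite support, and $H^2(\mathcal T_D)=H^2(\mathcal T_\Sigma)=0$.

Thus $(Z,D)$ has a versal family with smooth base, whose Kodaira--Spencer map is onto $H^1(\mathcal T_D)$ at all nearby points. The nearby models are affine, because $H$ stays ample. Replace $(Z,D)$ by the member over a general point, near which the curves $\Sigma$ form an equisingular family. The horizontal curves are smooth and disjoint, of degree at most two. So $\Sigma$ has only nodes, tacnodes and ordinary triple points. These have no moduli, so the family of pairs $(Z,\Sigma)$ is locally trivial. Hence $H^1(\mathcal T_\Sigma)\to H^1(\mathcal T_D)$ is onto, and $H^1(\mathcal T_D/\mathcal T_\Sigma)=0$.

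Consider the exact sequence
\[
0\to\mathcal T_D/\mathcal T_\Sigma\to\bigoplus_EN_E\to\mathcal C\to0 ,
\]
where $E$ runs over the components of $\Sigma$ outside $D$, $N_E$ is the normal bundle, and $\mathcal C$ has finite support. Each $N_E$ has negative degree. The cohomology sequence gives $H^0(\mathcal C)=0$ and $H^1(N_E)=0$. So $E^2=-1$, and $\mathcal T_D\to\bigoplus N_E$ is onto. The latter says that, at each point, the equations of the curves $E$ through it have independent differentials on the stratum of $(Z,D)$ containing it. That is, $\Sigma$ has normal crossings.
\end{proof}

\begin{lemma}\label{lem:classes}
In a general model, the classes of the components of $\Sigma$ outside $D$ are exactly the $e\in H_2(Z;\ZZ)$ that are nonnegative on all components of $D$ and satisfy
\[
e^2=-1,\qquad e\cdot F=0,\qquad 0<H\cdot e<H\cdot F .
\]
\end{lemma}

\begin{proof}
These components clearly satisfy the conditions. Conversely, take such a class $e$. As $K\cdot e$ is odd, some $e_0=e+mF$ has $K\cdot e_0=-1$. By Riemann--Roch both $e_0$ and $F-e_0$ are effective. So $0<H\cdot e_0<H\cdot F$, and $m=0$.

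The effective class $e$ has a component $E$ with $e\cdot E<0$. This curve is vertical, negative and not in $D$, so it is one of the $(-1)$-curves in question. Now $(e-E)^2\ge0$ and $(e-E)\cdot F=0$, so $e-E$ is a multiple of $F$. It is zero because $K\cdot(e-E)=0$.
\end{proof}

\subsection{Deformation equivalence}

A \emph{fibered pair} is a smooth surface $Z$ ruled over $\PP^1$, together with a normal crossing divisor $\Sigma$ of smooth rational curves of the following kind. Its horizontal part is as in Lemma~\ref{lem:fiber}(1). Its vertical part is a union of fibers, including all reducible fibers and all fibers at which the bisection, if there is one, ramifies. The dual graph of $\Sigma$ has one edge for each node.

\begin{lemma}\label{lem:connected}
Suppose that an isomorphism between the dual graphs of two fibered pairs matches the horizontal curves, and is induced on vertices by an isometry of the lattices $H_2$. Then it is realized by a deformation equivalence through fibered pairs.
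\end{lemma}

\begin{proof}
We use induction on $b_2$. Suppose that a vertical $(-1)$-curve meets the rest of $\Sigma$ in at most two points. Contract it and its counterpart. The results are fibered pairs satisfying the hypothesis, so they are deformation equivalent. To return, we blow up either a specified node or a smooth point of $\Sigma$ on a specified component. The set of such choices is connected, so we are done.

We may thus assume that every vertical $(-1)$-curve $E$ meets the rest of $\Sigma$ in at least three points. In its fiber $E$ has one or two neighbors, and its multiplicity $m$ is the sum of theirs. So either $E$ meets the horizontal part twice, or it meets it once and $m\ge2$. In both cases $E$ accounts for at least two of the at most three horizontal intersections of its fiber. Hence it is the only $(-1)$-curve in that fiber.

The other components have $K$-degree at least zero, and $K\cdot F=-2$. So $m\ge2$, with equality only if they are all $(-2)$-curves. As $E$ meets a horizontal curve, that curve is the bisection and $m=2$. Then $E$ meets the horizontal part only once, so it has two neighbors. They have multiplicity one, and the fiber is the chain $-2,-1,-2$.

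\medskip
\textit{Case 1: There is no bisection.}
Then $Z$ is a $\PP^1$-bundle. If $\Sigma$ has three sections, then $Z=\PP^1\times\PP^1$ and they are constant. If it has one, of square $d$, then the pair comes from an extension of $\OO(d)$ by $\OO$, and these form a vector space. The positions of the fibers in $\Sigma$ also form a connected set.

\medskip
\textit{Case 2: There is a bisection $C$.}
It ramifies at two fibers. These are reducible since $\Sigma$ has normal crossings, and by the above they are the only reducible fibers. Make the base change $C\to\PP^1$ and normalize. This is a double cover of $Z$ branched along the four vertical $(-2)$-curves. Contracting their preimages gives a $\PP^1$-bundle with an involution that exchanges two disjoint sections lying over $C$. The squares of these sections are both equal and opposite, hence zero. Therefore $Z$ is the minimal resolution of the quotient of $\PP^1\times\PP^1$ by
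\[
(s,z)\mapsto(-s,1/z),
\]
and $C$ is the image of $\{z=0,\infty\}$.

Let $U_s^\pm$ be the $(-2)$-curve over $(s,\pm1)$, for $s=0,\infty$. The only sections disjoint from $C$ are the proper transforms $S^\pm$ of the images of $\{z=\pm1\}$, and $S^\pm$ meets $U_0^\pm$ and $U_\infty^\pm$. Present both pairs in this form. Using the automorphisms $s\mapsto1/s$ and $z\mapsto-z$, we may assume that the graph isomorphism matches $U_0^+$ with $U_0^+$. The function $z+1/z-2$ shows that $C\sim2S^++U_0^++U_\infty^+$. So $C+U_0^++U_\infty^+$ is divisible by two. The class $C+U_0^++U_\infty^-$ is not, since it meets $S^+$ once. Hence the isometry matches $U_\infty^+$ with $U_\infty^+$ as well.

It remains to move the irreducible fibers in $\Sigma$. With their two points on $C$ labeled, they are given by points $s_i\in\CC^*$ with $s_i\ne\pm s_j$ for $i\neq j$. This is a connected set.
\end{proof}

\begin{proposition}\label{prop:torelli}
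Let $(Z_1,D)$ and $(Z_2,D)$ be affine models. If an isometry $H_2(Z_1;\ZZ)\to H_2(Z_2;\ZZ)$ preserves the class of each component of $D$, then they are deformation equivalent through affine models.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:general} we may assume that both are general. The isometry preserves $F$ and $H$. By Lemma~\ref{lem:classes}, it matches the components of $\Sigma_1$ with those of $\Sigma_2$.

If there is a bisection, it ramifies at the fiber contained in $D$ and at one other fiber. That fiber is reducible exactly when the bisection meets a second vertical component of multiplicity two, which happens on both sides or on neither. If it is irreducible, blow up twice to resolve its tangency with the bisection, and add its total transform to $\Sigma_i$. The isometry extends to the blow-ups.

Now apply Lemma~\ref{lem:connected}, and undo the two blow-ups if they were made. In every member of the resulting families, a curve disjoint from $D$ would be a component of a reducible fiber. But each such component lies in $D$ or meets $D$, because this is so in $Z_1$. So all members are affine.
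\end{proof}

\subsection{Classification up to homeomorphism}

\begin{theorem}\label{thm:classification}
Let $(X,0)$ be any quotient surface singularity. Two components of $\Def(X)$ with homeomorphic Milnor fibers lie in the same orbit of $\Aut(X,0)$.
\end{theorem}

\begin{proof}
If $X$ is exceptional or $G\subset SU(2)$, there is only one component. So we exclude these cases.

There is an antiunitary map $c$ of $\CC^2$ that normalizes $G$, acts on $\widehat X$, and preserves each component of $D$. For cyclic $G$, conjugate the coordinates, having chosen the blown-up points real. For non-cyclic $G$, take the real structure of $A$ given by choosing the $p_i$ real. It respects the grading, so it lifts to an antilinear map of finite order, which is antiunitary because $G$ acts irreducibly.

Let $f\colon M_1\to M_2$ be a homeomorphism of the Milnor fibers. Every self-homeomorphism of a spherical $3$-manifold is isotopic to a diffeomorphism, and hence to an isometry (McCullough~\cite{McCullough}). So we may assume that $f|_L$ is induced by some $g\in SO(4)$ normalizing $G$.

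The group $U(2)$ acts on the $2$-sphere of positively oriented orthogonal complex structures on $\mathbb R^4$ by rotations about $\pm i$, through the determinant. As $G\not\subset SU(2)$, the only structures fixed by $G$ are $\pm i$. Thus $g$ is unitary or antiunitary, that is, $g=u$ or $g=uc$ with $u\in U(2)$ normalizing $G$.

Change the identification of the central fiber of the second smoothing with $X$ by the automorphism $u$. This moves the second component within its orbit, and $f|_L$ becomes the identity or $c$. Both maps extend over the cap. So $f$ extends to a homeomorphism
\[
\hat f\colon Z_1=M_1\cup_LV\longrightarrow M_2\cup_LV=Z_2
\]
of the affine models of Proposition~\ref{prop:components}(1). It maps each component of $D$ to itself, and either preserves all their orientations or reverses them all. Hence $\hat f_*$ or $-\hat f_*$ satisfies the hypothesis of Proposition~\ref{prop:torelli}. The theorem now follows from Proposition~\ref{prop:components}(2).
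\end{proof}

\begin{thebibliography}{99}

\bibitem{Artin} M. Artin, \textit{Algebraic construction of Brieskorn's resolutions}. J. Algebra \textbf{29} (1974), 330--348.

\bibitem{BO} M. Bhupal, K. Ono, \textit{Symplectic fillings of links of quotient surface singularities}. Nagoya Math. J. \textbf{207} (2012), 1--45; corrigendum, \textbf{225} (2017), 207--212.

\bibitem{CP} H. Choi, J. Park, \textit{A topological characterization of symplectic fillings of Seifert $3$-manifolds}. arXiv:2207.12663.

\bibitem{KSB} J. Koll\'ar, N. I. Shepherd-Barron, \textit{Threefolds and deformations of surface singularities}. Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{LL} T.-J. Li, A. Liu, \textit{General wall crossing formula}. Math. Res. Lett. \textbf{2} (1995), 797--810.

\bibitem{LN} T.-J. Li, S. Ning, \textit{Symplectic log Kodaira dimension $-\infty$, affine-ruledness and unicuspidal rational curves}. arXiv:2501.14668.

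\bibitem{Lisca} P. Lisca, \textit{On symplectic fillings of lens spaces}. Trans. Amer. Math. Soc. \textbf{360} (2008), 765--799.

\bibitem{Liu} A.-K. Liu, \textit{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}. Math. Res. Lett. \textbf{3} (1996), 569--585.

\bibitem{McCullough} D. McCullough, \textit{Isometries of elliptic $3$-manifolds}. J. London Math. Soc. (2) \textbf{65} (2002), 167--182.

\bibitem{McDuff} D. McDuff, \textit{The structure of rational and ruled symplectic $4$-manifolds}. J. Amer. Math. Soc. \textbf{3} (1990), 679--712.

\bibitem{NPP} A. N\'emethi, P. Popescu-Pampu, \textit{On the Milnor fibres of cyclic quotient singularities}. Proc. Lond. Math. Soc. (3) \textbf{101} (2010), 554--588.

\bibitem{OO96} H. Ohta, K. Ono, \textit{Notes on symplectic $4$-manifolds with $b_2^+=1$, II}. Internat. J. Math. \textbf{7} (1996), 755--770.

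\bibitem{OO05} H. Ohta, K. Ono, \textit{Simple singularities and symplectic fillings}. J. Differential Geom. \textbf{69} (2005), 1--42.

\bibitem{Orevkov} S. Yu. Orevkov, \textit{Riemann existence theorem and construction of real algebraic curves}. Ann. Fac. Sci. Toulouse Math. (6) \textbf{12} (2003), 517--531.

\bibitem{PPSU} H. Park, J. Park, D. Shin, G. Urz\'ua, \textit{Milnor fibers and symplectic fillings of quotient surface singularities}. Adv. Math. \textbf{329} (2018), 1156--1230; arXiv:1507.06756.

\bibitem{P77} H. Pinkham, \textit{Normal surface singularities with $\CC^*$ action}. Math. Ann. \textbf{227} (1977), 183--193.

\bibitem{P78} H. Pinkham, \textit{Deformations of normal surface singularities with $\CC^*$ action}. Math. Ann. \textbf{232} (1978), 65--84.

\bibitem{Schaps} M. Schaps, \textit{Deformations of Cohen--Macaulay schemes of codimension $2$ and non-singular deformations of space curves}. Amer. J. Math. \textbf{99} (1977), 669--685.

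\bibitem{Schlessinger} M. Schlessinger, \textit{Rigidity of quotient singularities}. Invent. Math. \textbf{14} (1971), 17--26.

\bibitem{ST} B. Siebert, G. Tian, \textit{On the holomorphicity of genus two Lefschetz fibrations}. Ann. of Math. (2) \textbf{161} (2005), 959--1020.

\bibitem{Sikorav} J.-C. Sikorav, \textit{The gluing construction for normally generic $J$-holomorphic curves}. Symplectic and contact topology: interactions and perspectives, Fields Inst. Commun. \textbf{35}, Amer. Math. Soc., 2003, 175--199.

\bibitem{SSW} A. I. Stipsicz, Z. Szab\'o, J. Wahl, \textit{Rational blowdowns and smoothings of surface singularities}. J. Topol. \textbf{1} (2008), 477--517.

\bibitem{Taubes} C. H. Taubes, \textit{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}. J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{Wendl} C. Wendl, \textit{Holomorphic curves in low dimensions}. Lecture Notes in Math. \textbf{2216}, Springer, 2018.

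\end{thebibliography}
\end{document}
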